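\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\begin{document}
\title{\bf Exact $g$-periodic waves of the variant Blaszak-Szum lattice equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-periodic waves of the variant Blaszak-Szum lattice equation are governed by an over-determined system of $2^{g+1}$ transcendental equations, which Xie and Yu solved numerically for one parameter set with $g=3$. We construct exact real solutions for every $g$ from the harmonic measures of a half-plane with $g$ radial slits. The tau function is proved to be zero-free in an explicit complex strip, so the waves are non-singular in spite of the imaginary shifts. We then show that the spatial wave vectors can be prescribed arbitrarily, provided that their lattice components are non-zero, with $g$ amplitude parameters remaining free. No smallness or non-resonance condition is needed. With the wave numbers and the diagonal of the period matrix given as by Xie and Yu, the system is solvable for every $g$ once the diagonal is large. For the original Blaszak-Szum lattice, any positive diagonal can be prescribed. Finally, the Gram-type $N$-soliton solution is extended to non-singular $N$-soliton solutions on a $g$-periodic background.
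\end{abstract}

\section{Introduction}
A multi-periodic wave is a nonlinear superposition of several wave trains, described by a Riemann theta function. In Nakamura's direct method \cite{Nakamura}, one gives the wave numbers and substitutes a theta series into the bilinear equations. The number of resulting conditions grows exponentially with the number of phases, so three-periodic waves are usually computed numerically \cite{Zhang}. The algebro-geometric method \cite{Krichever,Fay,Mumford} works in every genus. There, however, the wave numbers are outputs of the construction, and reality and regularity have to be studied separately \cite{DN}. For the Kadomtsev-Petviashvili (KP) equation, Liu, You and Yuan \cite{LYY} recently constructed waves of any genus with prescribed wave vectors, assuming small amplitudes, pairwise non-parallel wave vectors and an irrationality condition.

Trigonometric-type bilinear operators lead to integrable lattices with imaginary shifts, such as the variant Leznov lattice, whose three-periodic waves were computed numerically in \cite{Liu}. For such equations the tau function must also be controlled off the real axis. Xie and Yu \cite{XY} applied these operators to the Blaszak-Szum (BS) lattice \cite{BS,THQ}, whose bilinear form with integration constants is
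\begin{equation}\label{BS}
\begin{split}
&\left(D_z\sinh\tfrac{D_n}{2}-(D_t^2-d_1)\cosh\tfrac{D_n}{2}\right)\tau\cdot\tau=0,\\
&\left(D_tD_z-D_tD_y-4\sinh^2\tfrac{D_n}{2}+d_2\right)\tau\cdot\tau=0.
\end{split}
\end{equation}
Here $D$ denotes Hirota's operator and $z$ is an auxiliary variable. They obtained the variant BS lattice equation
\begin{equation}\label{variant}
\begin{gathered}
u_t=2u\sin(\tfrac12\partial_n)w,\qquad v_t=-2\sin(\tfrac12\partial_n)u-w_y,\\
\cos(\tfrac12\partial_n)w_t=-\sin(\tfrac12\partial_n)(v+w^2).
\end{gathered}
\end{equation}
It is solved by
\begin{equation}\label{fields}
u=\frac{\tau(n+\I)\tau(n-\I)}{\tau(n)^2},\quad
v=\frac{D_t^2\tau(n+\frac{\I}{2})\cdot\tau(n-\frac{\I}{2})}{\tau(n+\frac{\I}{2})\tau(n-\frac{\I}{2})},\quad
w=\I\,\partial_t\ln\frac{\tau(n+\frac{\I}{2})}{\tau(n-\frac{\I}{2})}
\end{equation}
whenever
\begin{equation}\label{VBS}
\begin{split}
&\left(D_z\sin\tfrac{D_n}{2}-(D_t^2-c_1)\cos\tfrac{D_n}{2}\right)\tau\cdot\tau=0,\\
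&\left(D_tD_z-D_tD_y-4\sin^2\tfrac{D_n}{2}+c_2\right)\tau\cdot\tau=0.
\end{split}
\end{equation}

By a \emph{$g$-periodic wave} we mean a function
\begin{equation}\label{wave}
\tau=\Theta(\nu n+ky+\omega t+lz+\eta^0\,|\,B),\qquad
\Theta(\eta\,|\,B)=\sum_{m\in\mathbb Z^g}e^{\I m\cdot\eta-\frac12m\cdot Bm},
\end{equation}
with $\nu,k,\omega,l\in\mathbb R^g$ and $B$ real, symmetric and positive definite, which solves the bilinear equations with fixed real constants for all $\eta^0\in\mathbb R^g$. A wave of the variant lattice is called \emph{regular} if $\tau\neq0$ for $|\Im n|\le1$ and all real $y,t,z,\eta^0$. In that case $u,v,w$ are real, analytic and bounded, $u$ is positive, and the power series in $\partial_n$ in \eqref{variant} converge.

Inserting \eqref{wave} into \eqref{VBS} and collecting the Fourier modes $m\in\{0,1\}^g$ gives Nakamura's system of $2^{g+1}$ equations. In \cite{XY} the numbers $k_j,l_j,B_{jj}$ are given, which leaves $(g^2+3g+4)/2$ unknowns, and one numerical solution with $g=3$ is computed for each lattice. For the BS lattice, one- and two-periodic waves had been studied by Su \cite{Su}. We are not aware of an existence proof for regular waves of the variant lattice with $g\geq2$.

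Our construction starts from Fay's trisecant identity, and we use slits as moduli in the spirit of Marchenko and Ostrovskii \cite{MO}. That Fay's identity produces complex solutions of Toda-type equations is classical. The contributions here are the real waves with a zero-free strip and the global solution of the problem with prescribed wave numbers.

Section \ref{sec2} gives the exact waves and proves their regularity. Section \ref{sec3} contains the existence theorems for prescribed wave numbers. Solitons on a periodic background are obtained in Section \ref{sec4}, and Section \ref{sec5} lists what remains open.

\section{Theta function solutions to the variant BS lattice equation}\label{sec2}
Write $p=re^{\I\vartheta}$ for a point of the upper half-plane. Take $g$ disjoint radial slits
\[
\Gamma_j=e^{\I\pi a_j}J_j,\qquad 0<a_j<1,
\]
where $J_j\subset(0,\infty)$ are compact intervals of positive length. Let $\mathcal D$ be the half-plane with the slits removed. Let $H_j$ be the bounded harmonic function in $\mathcal D$ that equals $1$ on $\Gamma_j$ and $0$ on the other slits and on $\mathbb R$. With $\E(f,f')=\int\nabla f\cdot\nabla f'$ and $\E(f)=\E(f,f)$, we put
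\begin{equation}
S_{ij}=\pi\E(H_i,H_j),\qquad T=4\pi^2S^{-1},\qquad h_j=\frac12\sum_iT_{ji}H_i.
\end{equation}
For a harmonic function $f$ that vanishes on the real axis near $[-\infty,0]$, let $V(f)$ be the integral of its inner normal derivative over $(-\infty,0)$. Define $W(f),L(f),K(f)$ by
\begin{equation}\label{expand}
\begin{aligned}
f&=W(f)\,r^{-1}\sin\vartheta+\tfrac12L(f)\,r^{-2}\sin2\vartheta+O(r^{-3}),&&r\to\infty,\\
f&=K(f)\,r\sin\vartheta+O(r^2),&&r\to0.
\end{aligned}
\end{equation}
In particular, $f\geq0$ implies $W(f)\geq0$ and $K(f)\geq0$. Throughout, we write $\kappa=l-k$.

\begin{theo}\label{th1}
The variant BS lattice admits the $g$-periodic wave with
\begin{equation}\label{dataV}
\begin{gathered}
B=S,\qquad \nu=Sa,\qquad \omega_j=\pi W(H_j),\\
l_j=\pi L(H_j)+2(a\cdot\omega)\,\omega_j,\qquad \kappa_j=\pi e^{a\cdot\nu}K(H_j).
\end{gathered}
\end{equation}
For real $y,t,z,\eta^0$, its tau function has no zeros in the strip
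\begin{equation}\label{strip}
|\Im n|<\frac{1}{2\max_ja_j}.
\end{equation}
Hence $u,v,w$ are always real, analytic and bounded, and the wave is regular if all $a_j<\frac12$. The BS lattice admits the $g$-periodic wave with
\begin{equation}\label{dataB}
B=T,\quad \nu=2\pi a,\quad \omega_j=W(h_j),\quad l_j=L(h_j),\quad \kappa_j=K(h_j),
\end{equation}
whose tau function is positive for real arguments.
\end{theo}

The proof occupies the rest of this section.

\subsection{The Riemann surface and the bilinear identities}
Each linear combination $f$ of the $H_j$ is a Green potential,
\[
f(p)=\int\ln\left|\frac{p-\bar q}{p-q}\right|\dif\mu_f(q),\qquad \E(f,f')=2\pi\int f'\dif\mu_f,
\]
where $\mu_f$ is a signed measure on the slits. Expanding the kernel gives
\begin{equation}\label{moments}
(V,W,L,K)(f)=2\int\left(\arg q,\ \Im q,\ \Im q^2,\ -\Im q^{-1}\right)\dif\mu_f(q).
\end{equation}
By the maximum principle, $\mu_{H_j}$ is positive on $\Gamma_j$ and negative on the other slits. Since $S_{ji}=2\pi^2\mu_{H_j}(\Gamma_i)$, the positive definite matrix $S$ has non-positive off-diagonal entries. Therefore all $T_{ij}\geq0$. We also have
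\[
\mu_{h_j}(\Gamma_i)=\delta_{ij},\qquad V(h_j)=2\pi a_j,\qquad \pi V(H_j)=(Sa)_j.
\]
From now on $V,W,L,K$ without an argument denote the vectors with components $V(h_j),W(h_j),L(h_j),K(h_j)$.

Let $X$ be the Schottky double of $\mathcal D$, with reflection $\sigma$. It has genus $g$, and its real ovals are $C_0=\mathbb R\cup\{\infty\}$ and the curves $C_j$ formed by the two banks of $\Gamma_j$. As $\mathfrak a$-cycles we take $C_1,\dots,C_g$, and as $\mathfrak b$-cycles the doubles of disjoint arcs from $C_0$ to $C_j$. Put
\[
A_j(p)=\int\ln\frac{p-q}{p-\bar q}\,\dif\mu_{h_j}(q),\qquad A(\infty)=0 .
\]
Since $\Re A_j=-h_j$ is constant on each oval, $\dif A_j$ extends by reflection to a holomorphic differential on $X$. Its $\mathfrak a$-periods are $2\pi\I\delta_{ij}$ and its $\mathfrak b$-periods are $-T_{ij}$. Thus $A$ is the Abel map, and the theta function of $X$ is
\[
\theta(\xi)=\sum_{m\in\mathbb Z^g}e^{m\cdot\xi-\frac12m\cdot Tm}.
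\]
It is even, $2\pi\I$-periodic in each variable and positive on $\mathbb R^g$. With $e_j$ the standard basis vectors,
\begin{equation}\label{quasi}
\theta(\xi-Te_j)=e^{-\xi_j+T_{jj}/2}\,\theta(\xi).
\end{equation}
Continuing $A$ along the negative half-axis, we have
\begin{equation}\label{Abel}
A(p)=-\frac{\I W}{p}-\frac{\I L}{2p^2}+O(p^{-3})\ \text{ at }\infty,\qquad
A(p)=\I V+\I Kp+O(p^2)\ \text{ at }0.
\end{equation}

The next identities are confluent forms of Fay's identity, of a known type \cite{Fay,Mumford,Kalla}. We derive them because we need their exact coefficients in the coordinate $p$.

\begin{prop}\label{prop1}
Let $\Phi(x)=\theta(\xi+x)\theta(\xi-x)$, and let $\partial_W$ stand for $W\cdot\nabla_x$. There are real constants $\lambda_1,\lambda_2$ such that, for all $\xi\in\mathbb C^g$,
\begin{align}
(\I\partial_L+\partial_W^2)\Phi(\I V/2)&=\lambda_1\Phi(\I V/2),\label{id1}\\
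\partial_W\partial_K\Phi(0)+2\Phi(\I V)&=\lambda_2\Phi(0).\label{id2}
\end{align}
\end{prop}
\begin{proof}
Let $E$ be the prime form of $X$. Take $p,q$ in a simply connected neighbourhood of $[-\infty,0]$ and write $A_p=A(p)$. The trisecant identity \cite[Ch.~IIIb, \S2]{Mumford} for the points $\infty,0,p,q$ reads
\begin{multline*}
\theta(\xi+A_p)\theta(\xi+A_q-\I V)E(p,0)E(\infty,q)\\
+\theta(\xi+A_p-\I V)\theta(\xi+A_q)E(p,\infty)E(q,0)\\
=\theta(\xi)\theta(\xi+A_p+A_q-\I V)E(p,q)E(\infty,0).
\end{multline*}
Because the slits are radial, $\dif p/p$ is real along every oval and extends to $X$. Its only poles are $0$ and $\infty$, with residues $1$ and $-1$, and its $\mathfrak a$-periods vanish. These properties characterize $\dif\ln(E(p,0)/E(p,\infty))$, so $E(p,0)/E(p,\infty)$ is a constant multiple of $p$. After a shift of $\xi$ we get
\begin{equation}\label{Fay}
p\,\Phi\Big(\tfrac{\I V+A_p-A_q}{2}\Big)-q\,\Phi\Big(\tfrac{\I V-A_p+A_q}{2}\Big)
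=Q(p,q)\,\Phi\Big(\tfrac{\I V-A_p-A_q}{2}\Big),
\end{equation}
where $Q$ does not depend on $\xi$.

Put $s=1/p$, $s'=1/q$ and divide \eqref{Fay} by $p-q$. The left side becomes holomorphic at $(s,s')=(0,0)$. Choosing $\xi$ with $\Phi(\I V/2)\neq0$, we see that $Q/(p-q)$ is holomorphic there too, and that it equals $1$ when $ss'=0$. On the diagonal $s'=s$ we obtain, for some constant $c$,
\[
\Phi(\I V/2)-s\,\frac{\dif A}{\dif s}\cdot\nabla\Phi(\I V/2)=\big(1+cs^2+O(s^3)\big)\,\Phi(\I V/2-A).
\]
By \eqref{Abel}, the terms in $s^2$ give $\I\partial_L\Phi=\frac{\I}{2}\partial_L\Phi-\frac12\partial_W^2\Phi+c\Phi$ at $\I V/2$. This is \eqref{id1}.

Now let $q$ be near $0$ and put $b=A_q-\I V$. As $\Phi$ is even, \eqref{Fay} becomes
\[
\Phi\Big(\tfrac{A_p-b}{2}\Big)-sq\,\Phi\Big(\I V+\tfrac{b-A_p}{2}\Big)=sQ\,\Phi\Big(\tfrac{A_p+b}{2}\Big).
\]
Hence $sQ$ is holomorphic at $(s,q)=(0,0)$ and equals $1$ when $sq=0$. The terms in $sq$ give, for some constant $c'$,
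\[
-\tfrac14\partial_W\partial_K\Phi(0)-\Phi(\I V)=\tfrac14\partial_W\partial_K\Phi(0)+c'\Phi(0),
\]
which is \eqref{id2}. For real $\xi$, the function $\Phi$ is even with real Taylor coefficients, so $\lambda_1$ and $\lambda_2$ are real.
\end{proof}

\subsection{A zero-free region for the theta function}
Integrating a differential of constant sign over the real ovals is a standard way of excluding real zeros of theta functions, see \cite[Ch.~VI]{Fay} and \cite{DN}. We adapt it to complex arguments by allowing a different phase on each oval.

\begin{prop}\label{prop2}
If $1,e^{\I\Im\xi_1},\dots,e^{\I\Im\xi_g}$ lie in an open half-plane bounded by a line through $0$, then $\theta(\xi)\neq0$.
\end{prop}
\begin{proof}
We use two consequences of Riemann's vanishing theorem \cite[Ch.~I]{Fay}. First, the $\xi$ for which $\theta(\xi+A(\cdot))\equiv0$ form an analytic set of codimension at least two. Second, if $Z$ is the zero divisor of $\theta(A(\cdot))$, then $2Z-2\infty$ is the divisor of a meromorphic differential $\Omega$.

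Since $\theta(A\circ\sigma)=\overline{\theta(A)}$, this divisor is $\sigma$-invariant, and we can scale $\Omega$ to be real along the ovals. Its zeros and poles have even order. It therefore has a constant sign $\varepsilon_j$ on $C_j$, oriented as part of $\partial\mathcal D$, and we may take $\varepsilon_0=1$.

We claim that $\theta(\xi)\neq0$ if $1$ and the numbers $\varepsilon_je^{-\I\Im\xi_j}$ lie in an open half-plane bounded by a line through $0$. This is an open condition on $\xi$, and the zeros of $\theta$ form a hypersurface. So if the claim fails, it fails for some $\xi$ with $\theta(\xi+A(\cdot))\not\equiv0$. The function
\[
f=\frac{\theta(\xi+A)\,\theta(\bar\xi-A)}{\theta(A)^2}
\]
is single-valued on the closure of $\mathcal D$ in $X$. Since $\theta(\xi)=\theta(\bar\xi)=0$, it vanishes at least twice at $\infty$. Thus $f\Omega$ is holomorphic on that closure.

On $C_0$ we have $\bar A=-A$, and on $C_j$ we have $\bar A=-A-Te_j$. By \eqref{quasi}, with $\xi_0=0$,
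\[
f=e^{\bar\xi_j}\left|\theta(\xi+A)/\theta(A)\right|^2\quad\text{on }C_j,\qquad j=0,\dots,g.
\]
Cauchy's theorem gives $\sum_{j=0}^g\varepsilon_je^{-\I\Im\xi_j}\int_{C_j}|f\Omega|=0$. All the integrals are positive, which contradicts the half-plane condition. The claim follows.

It remains to show that all $\varepsilon_j=1$. Write $\varepsilon_i=(-1)^{m_i}$ with $m\in\{0,1\}^g$, and suppose that $m_j=1$. For $\xi=\pi\I m+\frac12Te_j$, evenness and \eqref{quasi} give $\theta(\xi)=\theta(\xi-Te_j)=-\theta(\xi)$. But $\varepsilon_ie^{-\I\Im\xi_i}=1$ for all $i$, which contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\langle x,x'\rangle=x\cdot T^{-1}x'$, and set
\begin{equation}\label{gauge}
\begin{gathered}
\tilde L=L+2\langle V,W\rangle W,\qquad \tilde K=e^{\langle V,V\rangle}K,\\
\xi=Vn+(\tilde L-\tilde K)y+Wt+\tilde Lz+\xi^0,\qquad \tau=e^{-\langle\xi,\xi\rangle/2}\,\theta(\xi),
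\end{gathered}
\end{equation}
with $\xi^0$ real. Regarding $\tau$ as a function of $\xi$, put $\Psi(x)=\tau(\xi+x)\tau(\xi-x)$. Substituting $\Phi(x)=e^{\langle\xi,\xi\rangle+\langle x,x\rangle}\Psi(x)$ into \eqref{id1} and \eqref{id2} yields
\[
(\I\partial_{\tilde L}+\partial_W^2-c_1)\Psi(\I V/2)=0,\qquad
(\partial_W\partial_{\tilde K}-2+c_2)\Psi(0)+2\Psi(\I V)=0,
\]
where
\[
c_1=\lambda_1+\langle V,L\rangle+\langle V,W\rangle^2-2\langle W,W\rangle,\qquad
c_2=2-e^{\langle V,V\rangle}\big(\lambda_2-2\langle W,K\rangle\big).
\]
These are the two equations \eqref{VBS}. By Poisson summation, $\tau$ is a positive constant times $\Theta(2\pi T^{-1}\xi\,|\,S)$. The matrix $2\pi T^{-1}$ sends $(h_j)$ to $(\pi H_j)$ and $V$ to $Sa$. In particular $\langle V,W\rangle=a\cdot\omega$ and $\langle V,V\rangle=a\cdot\nu$, which gives \eqref{dataV}. Since $\Im\xi=2\pi a\Im n$, Proposition \ref{prop2} gives \eqref{strip}. This strip contains $|\Im n|\le\frac12$, so the fields \eqref{fields} are real-analytic functions on the compact torus of phases.

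For the BS lattice take $\tau=\theta(\I\eta)=\Theta(\eta\,|\,T)$ with $\eta=Vn+(L-K)y+Wt+Lz+\eta^0$. Then \eqref{id1} and \eqref{id2} are the equations \eqref{BS} with $d_1=-\lambda_1$ and $d_2=\lambda_2-2$. Poisson summation writes $\tau$ as a sum of Gaussians, so it is positive.
\end{proof}

\begin{rmk}\label{rmk1}
For $g=1$ we have $\Theta(\pi+\I B/2\,|\,B)=0$ and $\nu=Ba$. Hence the strip \eqref{strip} is sharp, and the wave is regular exactly when $a<\frac12$.
\end{rmk}

\section{Periodic wave solutions with prescribed wave numbers}\label{sec3}
We now choose the slits so that the wave has given parameters, which we mark by an asterisk.

The quantities \eqref{dataV} and \eqref{dataB} depend continuously on the slits. Indeed, nearby configurations differ by a compactly supported diffeomorphism that is $C^1$-close to the identity. By the Dirichlet principle, $H_j$ then varies continuously in the energy norm, and hence uniformly near $[-\infty,0]$.

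We use Brouwer's theorem in the following form. If $F$ is a continuous map from a box $\prod_{i=1}^d[x_i^-,x_i^+]$ to $\mathbb R^d$, then at some point $x$ of the box, for all $i$,
\begin{equation}\label{box}
F_i(x)>0\ \text{ only if }x_i=x_i^-,\qquad F_i(x)<0\ \text{ only if }x_i=x_i^+.
\end{equation}
Any fixed point of the map $x\mapsto x-F(x)$, followed by projection onto the box, has this property.

\subsection{Estimates for the wave numbers}
Fix distinct $a_1,\dots,a_g\in(0,\frac12)$. The slits are then disjoint for every choice of the $J_j$. Let $U_j$ be the harmonic measure of $\Gamma_j$ when the other slits are absent, and let $\gamma_j=\E(U_j)/2\pi$ be the mass of $\mu_{U_j}$. It depends only on the ratio of the endpoints of $J_j$, and it increases continuously and strictly from $0$ to $\infty$ with this ratio. Let $r_j$ be the geometric mean of the endpoints. We use $(\gamma,r)\in(0,\infty)^{2g}$ as coordinates, and put $H=\sum_jH_j$. Below, $c$ and $C$ are positive constants independent of $(\gamma,r)$.

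\begin{prop}\label{prop3}
For all $b\in\mathbb R^g$ and all $j$,
\begin{gather}
b\cdot Sb\geq2\pi^2\gamma_jb_j^2,\qquad S_{jj}\leq C\gamma_j,\label{E1}\\
W(H)\geq c\gamma_jr_j,\qquad K(H)\geq c\gamma_j/r_j,\label{E2}\\
W(H)^2\leq C\,L(H)\sum_i\gamma_i,\qquad W(H)^3\leq C\,K(H)L(H)^2.\label{E3}
\end{gather}
If all $\gamma_i\leq\Lambda$, then, with a constant that also depends on $\Lambda$,
\begin{equation}\label{E4}
\begin{gathered}
0\leq W(H_j)\leq C_\Lambda\gamma_jr_j,\qquad 0\leq K(H_j)\leq C_\Lambda\gamma_j/r_j,\\
L(H_j)\leq C_\Lambda\gamma_jr_j^2,\qquad |S_{ji}|\,r_i\leq C_\Lambda\gamma_jr_j.
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
The function $\sum b_iH_i$ equals $b_j$ on $\Gamma_j$, so its energy is at least $b_j^2\E(U_j)$. Next, take a smooth $\chi(\vartheta)$ with $\chi(\pi a_i)=\delta_{ij}$. The Dirichlet principle and the Poincar\'e inequality on $0<\vartheta<\pi$, in the coordinates $(\ln r,\vartheta)$, give $\E(H_j)\le\E(\chi U_j)\le C\E(U_j)$. This proves \eqref{E1}.

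We have $H\geq U_j$, and the positive measure $\mu_{U_j}$ is invariant under $|q|\mapsto r_j^2/|q|$. Hence $\int|q|^{\pm1}\dif\mu_{U_j}\geq\gamma_jr_j^{\pm1}$, and \eqref{E2} follows from \eqref{moments}.

Since $0<a_i<\frac12$, the functions $\Im q$, $\Im q^2$ and $-\Im q^{-1}$ are positive on the slits and comparable to $|q|$, $|q|^2$ and $|q|^{-1}$. The measure $\mu_H$ is positive, with mass $\sum_{i,j}S_{ij}/2\pi^2\leq C\sum_i\gamma_i$. So \eqref{E3} follows from H\"older's inequality.

If all $\gamma_i\le\Lambda$, then $|q|$ is comparable to $r_i$ on $\Gamma_i$. The positive part of $\mu_{H_j}$ lies on $\Gamma_j$ and has mass at most $C\gamma_j$. Discarding the negative part in \eqref{moments} gives the three upper bounds for $W,K,L$. Finally, $W(H_j)\geq0$ means that the negative part contributes no more to $W(H_j)$ than the positive part. This gives the bound for $|S_{ji}|r_i$.
\end{proof}

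\begin{prop}\label{prop4}
Fix $0<\epsilon<\Lambda$ and $k^*\in\mathbb R^g$, and let $k=l-\kappa$ be given by either \eqref{dataV} or \eqref{dataB}. The following holds for all large $M$. Suppose that $\gamma\in[\epsilon,\Lambda]^g$, $r\in[M^{-1},M]^g$, and
\[
k_j>k_j^*\ \text{ only if }r_j=M^{-1},\qquad k_j<k_j^*\ \text{ only if }r_j=M.
\]
Then $k=k^*$.
\end{prop}
\begin{proof}
Let $R=\max r_j$ and $\rho=\min r_j$. We first show, with constants depending on $a,\epsilon,\Lambda$ only, that
\begin{equation}\label{four}
0\le\kappa_j\leq C/r_j,\qquad l_j\leq CRr_j,\qquad \max_j\kappa_j\geq c/\rho,\qquad \max_jl_j\geq cR^2.
\end{equation}
By \eqref{E2} and \eqref{E3}, $K(H)\geq c/\rho$ and $L(H)\geq cR^2$.

In the case \eqref{dataV} we have $0\le a\cdot\nu\le C$ and $0\le\omega_j\le Cr_j$. The first two bounds then follow from \eqref{E4}. The last two follow from
\begin{equation}\label{sums}
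\sum_j\kappa_j\geq\pi K(H),\qquad \sum_jl_j\geq\pi L(H).
\end{equation}

In the case \eqref{dataB}, the matrix $(S_{ji}r_i/r_j)$ has bounded entries by \eqref{E4}. Its determinant is $\det S\geq c$ by \eqref{E1}. Its inverse therefore has bounded entries, and by symmetry
\[
0\le T_{ji}\le C\min(r_i/r_j,\ r_j/r_i).
\]
With \eqref{E4} and the definition of $h_j$, this gives the first two bounds. The last two follow from $H=\sum_j\mu_H(\Gamma_j)h_j$ and $0\le\mu_H(\Gamma_j)\le C$.

Suppose that $R=M$, and choose $j$ with $l_j\geq cM^2$. By \eqref{four}, $r_j\geq c'M$ and so $k_j\geq cM^2-C/M$. For large $M$ this means $k_j>k_j^*$ and $r_j\neq M^{-1}$, which is excluded. Hence $R<M$, and $k_j\geq k_j^*$ for every $j$.

Suppose that $\rho=M^{-1}$, and choose $j$ with $\kappa_j\geq cM$. Then $r_j\leq C/M$, so $l_j\le C$ and $k_j\le C-cM<k_j^*$, a contradiction. Thus every $r_j$ is interior, and $k=k^*$.
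\end{proof}

\subsection{$g$-periodic wave solutions to the variant BS lattice equation}

\begin{theo}\label{th2}
Let $g\geq1$, and let $a_1,\dots,a_g\in(0,\frac12)$ be distinct.
\begin{enumerate}
\item[(i)] For all $\nu^*\in(0,\infty)^g$ and $k^*\in\mathbb R^g$, the variant BS lattice has a regular $g$-periodic wave with $\nu=\nu^*$, $k=k^*$ and $Ba=\nu$.
\item[(ii)] For all $k^*,l^*\in\mathbb R^g$ with $l_j^*>\max(0,k_j^*)$, it has a regular $g$-periodic wave with $k=k^*$, $l=l^*$ and $Ba=\nu$.
\end{enumerate}
\end{theo}
\begin{proof}
We use the waves \eqref{dataV}, which are regular by Theorem \ref{th1}.

(i) The off-diagonal entries of $S$ are non-positive, so $\nu_j\le a_jS_{jj}\le C\gamma_j$. Choose $\epsilon$ so small that $\gamma_j=\epsilon$ implies $\nu_j<\nu_j^*$. Choose $\Lambda>\epsilon$ with $2\pi^2\Lambda\min_j a_j^2>a\cdot\nu^*$, and then $M$ as in Proposition \ref{prop4}. Take a point satisfying \eqref{box} for
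\[
F(\gamma,r)=(\nu-\nu^*,\ k-k^*)\quad\text{on}\quad[\epsilon,\Lambda]^g\times[M^{-1},M]^g.
\]
By the choice of $\epsilon$, we have $\nu_j\le\nu_j^*$ for all $j$. Then \eqref{E1} gives $2\pi^2\gamma_ja_j^2\le a\cdot Sa\le a\cdot\nu^*$, so all $\gamma_j<\Lambda$. Hence $\nu=\nu^*$, and Proposition \ref{prop4} gives $k=k^*$.

(ii) Put $\kappa^*=l^*-k^*$, and use the coordinates $\alpha_j=\gamma_j/r_j$ and $\beta_j=\gamma_jr_j^2$. Take a point satisfying \eqref{box} for
\[
F(\alpha,\beta)=(\kappa-\kappa^*,\ l-l^*)\quad\text{on}\quad[\epsilon,M]^{2g}.
\]
On this box $\gamma_j=(\alpha_j^2\beta_j)^{1/3}\le M$ and $\gamma_jr_j=(\alpha_j\beta_j^2)^{1/3}$. So \eqref{E4} gives $\kappa_j\le C_M\alpha_j$ and $l_j\le C_M\beta_j^{2/3}$. Given $M$, we take $\epsilon$ so small that each component of $F$ is negative on its lower face. Then $\kappa_j\le\kappa_j^*$ and $l_j\le l_j^*$ for all $j$.

From here on, the constants are independent of $M$ and $\epsilon$. The inequalities \eqref{sums} hold for all $(\gamma,r)$, so $K(H)$ and $L(H)$ are bounded. By \eqref{E3}, so is $W(H)$. Then \eqref{E2} gives $\alpha_j\le C$ and $\gamma_jr_j\le C$, and their product gives $\gamma_j\le C$.

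For large $M$ we thus have $\alpha_j<M$, and so $\kappa=\kappa^*$. Now \eqref{E4} with $\Lambda=C$ gives $\alpha_j\geq c$. It follows that $\beta_j=(\gamma_jr_j)^{3/2}\alpha_j^{-1/2}\le C$. For large $M$ this is less than $M$, and therefore $l=l^*$.
\end{proof}

\begin{rmk}
Replacing $m_j$ by $-m_j$ in \eqref{wave} reverses the $j$th phase. Part (i) therefore realizes every collection of wave vectors $(\nu_j,k_j)$ with all $\nu_j\neq0$, including parallel and resonant ones. In particular, there are regular waves with any number of phases and any given periods in $n$ and $y$. Different vectors $a$ give different matrices $B$, and the $a_j$ act as amplitude parameters. For $g=1$ their range is optimal by Remark \ref{rmk1}.
\end{rmk}

We turn to the formulation of \cite{XY}, in which $k$, $l$ and the diagonal of $B$ are given. For $\alpha,\beta>0$ let $J(\alpha,\beta)=[q,p]\subset(0,\infty)$ be the interval with
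\[
q^{-1}-p^{-1}=\alpha,\qquad p^2-q^2=\beta.
\]
It exists, is unique and depends continuously on $(\alpha,\beta)$, because $\alpha^2\beta=8\sinh^2(x/2)\sinh x$ with $x=\ln(p/q)$.

\begin{theo}\label{th3}
Let $l_j^*>\max(0,k_j^*)$ for $j=1,\dots,g$. Suppose that, for any two of the intervals $J(l_j^*-k_j^*,l_j^*)$, either they are disjoint or one lies in the interior of the other. Then there is $B_0$ such that, for all $B_1^*,\dots,B_g^*\geq B_0$, the variant BS lattice has a regular $g$-periodic wave with $k=k^*$, $l=l^*$ and $B_{jj}=B_j^*$.
\end{theo}
\begin{proof}
Let $(\alpha,\beta)$ range over a closed box centred at $(\kappa^*,l^*)$, so small that the intervals $J_j=J(\alpha_j,\beta_j)$ keep their mutual position. Set $P_{ji}=1$ if $J_i\subseteq J_j$ and $P_{ji}=0$ otherwise. After reordering, $P$ is unitriangular. For small $\delta\in(0,\infty)^g$ put $a=P^{\mathsf T}\delta$. The slit $\Gamma_j$ then lies at angle $\pi\delta_j$ above the slit of the smallest interval strictly containing $J_j$, or above the real axis if there is none. So the slits are disjoint, and all $a_j<\frac12$.

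Since $\Theta(\eta\,|\,S)=\Theta(P\eta\,|\,PSP^{\mathsf T})$, we can write the wave \eqref{dataV} in the phases $P\eta$. With $G_j=\sum_iP_{ji}H_i$, its parameters become
\begin{gather*}
B_{jj}=\pi\E(G_j),\qquad \nu_j=\pi V(G_j),\qquad \omega_j=\pi W(G_j),\\
l_j=\pi L(G_j)+2(\delta\cdot\omega)\omega_j,\qquad \kappa_j=\pi e^{\delta\cdot\nu}K(G_j).
\end{gather*}
We work in the coordinates $(x,\vartheta)$ with $x=\ln r$. First we show that
\begin{equation}\label{diag}
c/\delta_j\le B_{jj}\le C/\delta_j.
\end{equation}
For each $x\in\ln J_j$, the function $G_j$ falls from $1$ to $0$ along the vertical segment of length $\pi\delta_j$ below $\Gamma_j$. This gives the lower bound. For the upper bound, use the test function $\phi(x)\psi(\vartheta)$. Here $\phi=1$ on $\ln J_j$, and $\phi=0$ over the intervals disjoint from $J_j$; its support and slope are uniformly bounded. The function $\psi$ is piecewise linear. It vanishes for $\vartheta\le\pi(a_j-\delta_j)$ and at $\pi$, and equals $1$ on $[\pi a_j,\pi/2]$.

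Next let $\delta\to0$. Fix $x$ at distance more than $d\in(0,1)$ from the endpoints of $\ln J_j$. If $x\in\ln J_j$, consider the half-disc of radius $d$ standing on $\Gamma_j$ above $x$. There $1-G_j$ is subharmonic, at most $1$, and zero on the diameter. If $x\notin\ln J_j$, the same is true of $G_j$ in the half-disc standing on the axis. In both cases
\[
|G_j(x,\vartheta)-\mathbf 1_{J_j}(e^x)|\le C\vartheta/d\qquad\text{for }\vartheta>\pi\max_i a_i.
\]
By a normal family argument, $G_j$ tends to the harmonic measure of $J_j=[q,p]$ in the half-plane. The convergence is uniform near $[-\infty,0]$ and uniform in $(\alpha,\beta)$. On this limit function,
\[
\pi(V,W,L,K)=\big(\ln(p/q),\ p-q,\ p^2-q^2,\ q^{-1}-p^{-1}\big).
\]
Hence $(\kappa,l)\to(\alpha,\beta)$ uniformly.

Finally, let $\delta_j$ range over $[c/(2B_j^*),\,2C/B_j^*]$, with the constants of \eqref{diag}, and put
\[
F(\alpha,\beta,\delta)=\big(\kappa-\kappa^*,\ l-l^*,\ (B_j^*-B_{jj})_j\big).
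\]
If $B_0$ is large, each component of $F$ is negative on its lower face and positive on its upper face. By \eqref{box}, $F$ has a zero.
\end{proof}

\begin{rmk}
The wave numbers used in \cite{XY} are $k_j=2\pi j/10$ and $l_j=2\pi j/8$ with $j\le3$. The endpoints of the corresponding intervals lie on the curve $pq(p+q)=5$, along which $q$ decreases as $p$ increases. The intervals are therefore strictly nested. So Theorem \ref{th2}(ii) and Theorem \ref{th3} apply to these wave numbers with $j=1,\dots,g$, for every $g$.
\end{rmk}

\subsection{$g$-periodic wave solutions to the BS lattice equation}

\begin{theo}\label{th4}
Let $\nu_1^*,\dots,\nu_g^*\in(0,\pi)$ be distinct. For all $k^*\in\mathbb R^g$ and all $B_1^*,\dots,B_g^*>0$, the BS lattice has a $g$-periodic wave with positive tau function and with $\nu=\nu^*$, $k=k^*$, $B_{jj}=B_j^*$.
\end{theo}
\begin{proof}
Use \eqref{dataB} with $a=\nu^*/2\pi$. Since $T_{jj}=4\pi^2\max_{b\neq0}b_j^2/(b\cdot Sb)$, the bounds \eqref{E1} give
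\begin{equation}\label{Tjj}
c/\gamma_j\le T_{jj}\le2/\gamma_j.
\end{equation}
So we can choose $\epsilon<\Lambda$ such that $T_{jj}>B_j^*$ when $\gamma_j=\epsilon$, and $T_{jj}<B_j^*$ when $\gamma_j=\Lambda$. Take $M$ as in Proposition \ref{prop4}, and apply \eqref{box} to $F=((B_j^*-T_{jj})_j,\ k-k^*)$ on $[\epsilon,\Lambda]^g\times[M^{-1},M]^g$. At the resulting point $T_{jj}=B_j^*$ for all $j$, and Proposition \ref{prop4} gives $k=k^*$.
\end{proof}

On the integer lattice, $\nu_j$ matters only modulo $2\pi$ and up to reversal of the phase. Theorem \ref{th4} thus covers all $\nu$ with $\nu_j\notin\pi\mathbb Z$ and $\nu_i\pm\nu_j\notin2\pi\mathbb Z$ for $i\neq j$.

\section{Soliton solutions on a periodic background}\label{sec4}
Solitons on quasi-periodic backgrounds arise from partial degeneration of the theta function, see \cite{Kodama}. Gram-type solutions of the KP-Toda hierarchy on elliptic backgrounds were given in \cite{SF}. Here we degenerate by shrinking some of the slits, and the zero-free strip survives the limit.

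Let $g\geq0$. In addition to the slits, take distinct points $p_j\in\mathcal D$ for $g<j\le g+N$, and put $\Gamma_j=\{p_j\}$ and $\pi a_j=\arg p_j$. For $1\le j\le g+N$, let $h_j$ be the Green potential that is constant on each slit and whose measure, carried by $\bigcup_i\Gamma_i$, satisfies $\mu_{h_j}(\Gamma_i)=\delta_{ij}$. These functions define $V,W,L,K\in\mathbb R^{g+N}$. Put $T_{ji}=2h_j|_{\Gamma_i}$, except that $T_{jj}=0$ for $j>g$. Let $\langle\cdot,\cdot\rangle$ be the form of Section \ref{sec2} applied to the first $g$ components; it is zero if $g=0$.

\begin{theo}\label{th5}
Formula \eqref{gauge}, with $\theta$ replaced by
\[
\theta_N(\xi)=\sum_{m\in\mathbb Z^g\times\{0,1\}^N}e^{m\cdot\xi-\frac12m\cdot Tm},
\]
solves \eqref{VBS} with real constants for every $\xi^0\in\mathbb R^{g+N}$. The tau function has no zeros in the strip \eqref{strip}, with the maximum taken over all $j\le g+N$. Hence $u,v,w$ are real and non-singular.
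\end{theo}
\begin{proof}
Replace each $p_j$ by a radial slit of length $\epsilon$ through it. Mark the objects of Section \ref{sec2} for these $g+N$ slits by $\epsilon$.

The functions $h_j^\epsilon$ are non-negative and have the fixed flux $V(h_j^\epsilon)=2\pi a_j$. By Harnack's inequality they are locally bounded in $\mathcal D$ away from the points. For $i\neq j$ there is no flux through $\Gamma_i^\epsilon$. Inside a small curve around that slit, $h_j^\epsilon$ therefore lies between its extreme values on the curve. For $j\le g$, its value on $\Gamma_j$ is bounded by the upper estimate in \eqref{Tjj}, whose proof holds for any angles.

Every subsequential limit is thus non-negative and harmonic, constant on the slits, zero on $\mathbb R$, and has the same fluxes as $h_j$. It is bounded, except near $p_j$ when $j>g$. By B\^ocher's theorem and uniqueness, the limit is $h_j$. Consequently $V^\epsilon,W^\epsilon,L^\epsilon,K^\epsilon$ and the entries of $T^\epsilon$ converge to the values above, except that $T_{jj}^\epsilon=2\max h_j^\epsilon\to\infty$ for $j>g$.

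In $\theta^\epsilon(\xi+\frac12\sum_{j>g}T_{jj}^\epsilon e_j)$, the diverging entries appear only through the factors $e^{-T_{jj}^\epsilon m_j(m_j-1)/2}$. By dominated convergence, this function tends to $\theta_N(\xi)$ locally uniformly. The constants $\lambda_1^\epsilon,\lambda_2^\epsilon$ converge as well: solve \eqref{id1} and \eqref{id2} for them at a point where their coefficients have non-zero limits. So $\theta_N$ satisfies both identities. The computation following \eqref{gauge} is valid for any real symmetric form $\langle\cdot,\cdot\rangle$, and it gives \eqref{VBS}.

Finally, consider the convex open set on which $0,\Im\xi_1,\dots,\Im\xi_{g+N}$ differ pairwise by less than $\pi$. By Proposition \ref{prop2} and Hurwitz's theorem, $\theta_N$ has no zeros there. This gives \eqref{strip}.
\end{proof}

\begin{rmk}
For $N=0$ we recover the wave \eqref{dataV}. For $g=0$ we have $e^{-T_{ij}}=|p_i-p_j|^2/|p_i-\bar p_j|^2$ when $i\neq j$, and Cauchy's determinant formula gives
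\[
\theta_N(\xi)=\det\left(\delta_{ij}+\frac{2\I\,(\Im p_i)\,e^{\xi_i}}{p_i-\bar p_j}\right)_{1\le i,j\le N}.
\]
This is the Gram-type $N$-soliton solution of \cite{XY}, with our $p_j$ in place of their $e^{\I p_j}$. All three of its fields are therefore non-singular for every $N$.
\end{rmk}

\section{Conclusion and discussion}\label{sec5}
The over-determined system for the periodic waves of the variant BS lattice has exact real solutions for every number of phases. Their tau functions are zero-free in a strip determined by the angles of the slits. The wave vectors can be prescribed without smallness or non-resonance assumptions, and any number of solitons can be superposed without creating singularities. For the BS lattice, any positive diagonal of the period matrix can be prescribed together with the wave vectors.

Our fixed point arguments do not give uniqueness. The threshold $B_0$ in Theorem \ref{th3} is not explicit, so we do not certify the particular numerical values tabulated in \cite{XY}. We have also treated only real matrices $B$. Real curves with fewer than $g+1$ ovals may give further waves, whose regularity would need a separate analysis.

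\begin{thebibliography}{99}
\bibitem{Nakamura} A. Nakamura, A direct method of calculating periodic wave solutions to nonlinear evolution equations. I, J. Phys. Soc. Jpn. 47 (1979) 1701--1705.
\bibitem{Zhang} Y. Zhang, X. Hu, Y. He and J. Sun, A numerical study of the 3-periodic wave solutions to Toda-type equations, Commun. Comput. Phys. 26 (2019) 579--598.
\bibitem{Krichever} B. A. Dubrovin, Theta functions and non-linear equations (with an appendix by I. M. Krichever), Russian Math. Surveys 36:2 (1981) 11--92.
\bibitem{Fay} J. D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Math. 352, Springer, 1973.
\bibitem{Mumford} D. Mumford, Tata Lectures on Theta II, Birkh\"auser, 1984.
\bibitem{DN} B. A. Dubrovin and S. M. Natanzon, Real theta-function solutions of the Kadomtsev-Petviashvili equation, Math. USSR-Izv. 32 (1989) 269--288.
\bibitem{LYY} H. Liu, Z. You and X. Yuan, A parameterization of small-amplitude KP finite-gap solutions via classical Schottky uniformization and persistence of one- and two-gap solutions, arXiv:2608.20721.
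\bibitem{Liu} Y.-J. Liu, H. A. Wang et al., Physica D (2025) 134831, doi:10.1016/j.physd.2025.134831.
\bibitem{XY} W.-K. Xie and G.-F. Yu, Integrable variant Blaszak-Szum lattice equation, arXiv:2512.14159.
\bibitem{BS} M. B{\l}aszak and A. Szum, Lie algebraic approach to the construction of (2+1)-dimensional lattice-field and field integrable Hamiltonian equations, J. Math. Phys. 42 (2001) 225--259.
\bibitem{THQ} H.-W. Tam, X.-B. Hu and X.-M. Qian, Remarks on several 2+1 dimensional lattices, J. Math. Phys. 43 (2002) 1008--1017.
\bibitem{Su} T. Su, Periodic solutions to a coupled two-dimensional lattice presented by Blaszak and Szum with Riemann-theta function, Adv. Difference Equ. 2018 (2018) 331.
\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, A characterization of the spectrum of Hill's operator, Math. USSR-Sb. 26 (1975) 493--554.
\bibitem{Kalla} C. Kalla, New degeneration of Fay's identity and its application to integrable systems, Int. Math. Res. Not. (2013) 4170--4222.
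\bibitem{Kodama} Y. Kodama, The Riemann theta function near soliton limit, arXiv:2610.05716.
\bibitem{SF} C. Shi and B.-F. Feng, Soliton solutions on elliptic backgrounds via reductions of the KP-Toda hierarchy, arXiv:2612.02722.
\end{thebibliography}
\end{document}
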